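# Quasi-stable $k$-Strings at Large $N$: Tensions, Lifetimes and Conversion at Strong Coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We study excited $k$-strings in SU($N$) lattice Yang–Mills theory with the Wilson action in $d\ge3$ dimensions, at a large, $N$-independent 't Hooft coupling. We prove that every Young diagram $R$ with $k$ boxes carries a string of tension $k\sigma_{\rm f}+a\,c_R/N+O(N^{-2})$, where $c_R$ is the sum of the contents of $R$ and $a>0$. These strings survive for a real time exponential in $N$. The static potential and the square Wilson loop cross over to the tension of the antisymmetric string at a length of order $N$. The critical area is thus of order $N^2$, far below the $N^4$ estimated by Armoni and Shifman. The stable tension obeys neither the sine formula nor Casimir scaling. All statements hold at finite $N$, with no truncation of the strong-coupling series.

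## 1 Introduction

Heavy sources in a representation $R$ with $k$ fundamental indices are joined by a flux tube. Gluons can change the representation of a source but not its $N$-ality. A very long tube should therefore have the tension of the antisymmetric representation $A$, whatever $R$ is. At moderate distances, however, one observes a tension $\sigma_R$ that depends on $R$.

Armoni and Shifman [1] proposed that $1/N$ is the small parameter which makes such quasi-stable strings well defined. Following [2], they took the splitting $\sigma_R-\sigma_A$ to be of order $1/N^2$. A tunneling estimate then gave a conversion length of order $N^2$ and a decay rate $\exp(-\gamma N^2)$. They concluded that a Wilson loop needs an area of at least order $N^4$ to show the conversion.

Can these scales be derived in a gauge theory with dynamical gluons? We answer this question on the lattice at strong 't Hooft coupling, where the usual large-$N$ counting applies. The picture of exponentially long-lived strings is correct there, but the powers of $N$ are different.

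The difficulty is that the world sheet has many phases. Its $k$ sheets may separate, and sheets that stay together may be in any representation. The tensions of these phases differ only by $O(1/N)$. We must therefore control areas that grow with $N$, on which the $1/N$ expansion of a fixed loop says nothing. We do this with a contour expansion whose weights lie in a suitably normed algebra of permutations.

Section 2 states the result and reviews earlier work. Section 3 sets up the expansion. Quasi-stable strings are treated in Sect. 4, the stable string in Sect. 5, and the conversion in Sect. 6. Section 7 contains our conclusions. A bound on strong-coupling coefficients is proved in the Appendix.

## 2 Preliminaries: setting, result, earlier work

### 2.1 $k$-Strings on the lattice

Put $\tau=N^{-1}{\rm tr}$ and $\beta=1/(g^2N)$. The link variables on $\mathbb Z^d$ have the weight $e^S$ relative to Haar measure, with

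$$S=N^2\beta\sum_p\tau(U_p).$$

The sum includes both orientations of each plaquette. We take the infinite-volume limit with free boundary conditions. For an $L\times T$ rectangle $D$ in the $(x_0,x_1)$ plane, set

$$W_R(L,T)=\langle\chi_R(U_{\partial D})\rangle/d_R .$$

Reflection positivity in site and link planes [10] gives a Hilbert space for sources $R,\bar R$ at distance $L$ along an axis. It is spanned by the matrix polynomials $f$ of the links at $x_0\ge0$ that transform like the Wilson line between the sources. The transfer matrix $\mathbb T=e^{-H}$ is a positive contraction. The potential $V_R(L)$ is the bottom of the spectrum of $H$ in this whole space.

The content of a box is its column number minus its row number, and $c_R$ is the sum of the contents. Its minimum is $c_A=-k(k-1)/2$. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $d$ and $k$.

**Theorem.** *Fix $d\ge3$ and $k\ge1$. There are $\beta_0,\kappa,N_0>0$ such that the following holds for $0<\beta<\beta_0$, $N\ge N_0$ and every $R$ with $k$ boxes. Put $\ell=\kappa N\ln(1/\beta)$, which is at least $N$.*

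*(a) Area law. There are real $\sigma_R,\mu_R,\nu_R$, with $|\mu_R|,|\nu_R|\le C$, such that*

$$-\ln W_R(L,T)=\sigma_RLT+\mu_R(L+T)+\nu_R+O\big((L+T)e^{-\min(L,T)}\big)\tag{1}$$

*whenever $\min(L,T)\le\ell$. For $R=A$ this holds for all $L,T$. Also, $V_R(L)=\sigma_RL+\mu_R+O(e^{-L})$ for $L\le\ell$.*

*(b) Tensions. Let $\sigma_{\rm f}=\ln(1/\beta)+O(\beta+N^{-2})$ be the fundamental tension. Then*

$$\sigma_R=k\sigma_{\rm f}+a(\beta)\,\frac{c_R}{N}+O(N^{-2}),\qquad a(\beta)=1+O(\beta),\tag{2}$$

*and $a$ does not depend on $N$, $k$ or $R$.*

*(c) Lifetime. For every $L\ge\ell$ there is a normalized state $\psi$ such that, with $E=\sigma_RL+\mu_R$ and for all real $t$,*

$$\|e^{-iHt}\psi-e^{-iEt}\psi\|^2\le C(1+t^2)\,L\,\beta^{\kappa N}.\tag{3}$$

*(d) Conversion. For every $L$,*

$$|V_R(L)-\sigma_AL|\le C\ln\frac1\beta,\qquad\big|\ln W_R(L,L)+\sigma_AL^2\big|\le CL\ln\frac1\beta .\tag{4}$$

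For $R\ne A$, Eq. (2) makes $\sigma_R-\sigma_A$ positive and of order $1/N$. The potential and the square loop follow $\sigma_R$ up to $L=\ell$. By (4), they cannot do so beyond a fixed multiple of $\ell$. The conversion length is therefore bounded above and below by multiples of $N\ln(1/\beta)$.

### 2.2 A short review of the literature

Terms of order $1/N$ in $k$-string tensions are known at low orders of strong-coupling expansions [3,5] and in two dimensions [6]. The leading value $a=1$ appears for $k=2$ in [5], where it was regarded as an artifact. Korthals Altes and Meyer [4] argued that such terms are allowed, and simulations in $d=3$ favor them [8].

The closest work is that of Greensite, Lucini and Patella [7]. They proved that odd powers of $1/N$ cancel between transposed Young diagrams, which removes the objection raised in [1,2]. They illustrated this with leading strong-coupling diagrams, including screening by tubes of plaquettes. Gliozzi [9] described the conversion by a level-crossing Ansatz. Together these ideas suggest a conversion length of order $N$, and we do not claim that expectation as ours. They do not bound the omitted diagrams on loops that grow with $N$.

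At fixed $N$, the strong-coupling area law and the expansion of the tension are classical [10,11]. In the 't Hooft regime, the large-$N$ limit of fixed loops has been constructed [12,13]. Cao, Nissim and Sheffield [14] proved an area-law upper bound for fundamental loops, with $N$-dependent constants. We know of no earlier proof in $d\ge3$ of the tension formula, the lifetime bound or the conversion scale.

We borrow several tools: Dobrushin's walls [15], the treatment of metastable phases in Pirogov–Sinai theory [16], the element $\Omega$ of Gross and Taylor [17], and Lüscher's trivializing flow [18].

## 3 The world sheet as a gas of walls

### 3.1 Two tools

A *loop* is an oriented closed lattice path without backtracking. Consider the more general action $S=N^2\sum_\gamma t_\gamma\tau(U_\gamma)$, with finitely many loops. Let $K$ be a multiset of $|K|$ loops of total length $\|K\|$. We write $c_K(F)$ for the coefficient of $t^K$ in $\langle F\rangle$.

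Suppose $F$ depends on $n$ links. Then $c_K(F)=0$ unless $K$ is *attached* to $F$, meaning that every link-connected component of $K$ contains one of those links. By the usual lattice-animal bound, at most $C^{n+j}$ attached multisets have $\|K\|=j$. For a polynomial $F$ in the $U_e^{\pm1}$, let $\|F\|$ be its supremum over $U_e\in{\rm SL}(N,\mathbb C)$ with operator norms $\|U_e^{\pm1}\|\le2$.

**Lemma.** *For all large $N$:*

1. *$|c_K(F)|\le C^{n+\|K\|}\|F\|$.*
2. *If $F$ is a product of normalized traces of total length $n$, then $c_K(F)$ has a limit $c_K^\infty(F)$ as $N\to\infty$, and $|c_K-c_K^\infty|\le C^{n+\|K\|}N^{-2}$.*
3. *The formal series $\sum_Kc_K^\infty(F)t^K$ is multiplicative in such $F$.*

The proof is in the Appendix. Part 1 also gives the infinite-volume limit for small $\beta$.

The second tool is the cluster expansion [19]. Let polymers be finite connected unions $\Gamma$ of $|\Gamma|$ closed unit squares, with weights bounded by $\delta^{|\Gamma|}$. For small $\delta$, the logarithm of the sum over disjoint families is a sum over clusters. The clusters touching a given square have total absolute weight at most $C\delta$, even after each is multiplied by $e^{10\times{\rm size}}$. Since the estimate uses only absolute values, it also holds for weights in a commutative Banach algebra.

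In the expansions below $\beta$ may be complex, with $\ell=\kappa N\ln(1/|\beta|)$ and $\delta=|\beta|^{1/10}$.

### 3.2 Walls and labels

Project the lattice onto the plane of $D$, and call the remaining coordinates the *height* $h$. Let $O=\chi_R(U_{\partial D})/d_R$, and let $K$ consist of plaquettes. Put $n_q=k$ for squares $q\subset D$ and $n_q=0$ otherwise.

Multiply the links that lie over a dual path from $q$ to infinity by an element of the center. This shows that $c_K(O)=0$ unless the net number of plaquettes over $q$, counted with orientation opposite to $\partial D$, is $n_q$ modulo $N$. For $N>2k$, there are thus at least $n_q$ plaquettes over $q$.

Call $q$ *regular* if it carries exactly $n_q$ plaquettes, all of that orientation. The other squares are *bad*. An edge or vertex is bad if it is the projection of a plaquette of $K$. Let $X(K)$ be the union of the closed squares that touch a bad cell. Its connected components $\Gamma$ are the *walls*. If $K_\Gamma$ is the part of $K$ over $\Gamma$, then

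$${\rm ex}(K_\Gamma):=|K_\Gamma|-k|\Gamma\cap D|\ge|\Gamma|/9.\tag{5}$$

A term in the expansion of $1/\int e^S$ has zero net flux modulo $N$ through every square. It therefore contains no plaquette of $K$ over a regular square. Since distinct walls share no links,

$$c_K(O)=\int O\prod_{p\ {\rm not\ over}\ X}\frac{(N^2\tau(U_p))^{K_p}}{K_p!}\prod_\Gamma\rho_\Gamma ,\tag{6}$$

where $\rho_\Gamma$ is the coefficient of $t^{K_\Gamma}$ in $e^S/\int e^S$.

A square of $D\setminus X$ has $m_h$ plaquettes at height $h$. We call $m=(m_h)$ its *pattern*. At each height,

$$\frac{(N\,{\rm tr}\,U^{-1})^{m_h}}{m_h!}=\sum_{\lambda\vdash m_h}u_\lambda d_\lambda\bar\chi_\lambda(U),\qquad u_\lambda=\prod_{\rm boxes}\Big(1+\frac{\rm content}{N}\Big)^{-1}.\tag{7}$$

The square thus acquires a *label* $\alpha=(\lambda_h)$. We define $u_\alpha,d_\alpha,\chi_\alpha$ as products over heights, and $c_\alpha$ as a sum. By orthogonality, labels agree across every edge outside $X$. Next to an edge of $\partial D$ outside $X$, the label is $R$ at height zero.

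A *region* $B$ is a bounded, simply connected open set made of squares. Using $B$ in place of $D$, define

$$Z_\alpha(B)=\sum_{K:\,X(K)\subset B}c_K\big(\chi_\alpha(\partial B)/d_\alpha\big)\,\beta^{|K|-k|B|}.\tag{8}$$

Here $\chi_{\lambda_h}$ is evaluated on the holonomy $U_h$ of $\partial B$ at height $h$.

Let $S_m=\prod_hS_{m_h}$. For $\pi\in S_m$, let $|\pi|$ be $k$ minus the number of cycles. Put $\tau_\pi(\partial B)=\prod_c\tau(U_{h(c)}^{|c|})$, the product running over the cycles of $\pi$. Define $z_\pi(B)$ by (8) with the observable $\tau_\pi(\partial B)$.

For a central element $x$ of the group algebra of $S_m$, write $x(\alpha)$ for its eigenvalue in the representation $\alpha$. The element $\Omega=\sum_\pi N^{-|\pi|}\pi$ has $\Omega(\alpha)=1/u_\alpha$. The Frobenius formula gives

$$Z_\alpha(B)=Z_m(B)(\alpha),\qquad Z_m(B):=\Omega^{-1}\sum_\pi z_\pi(B)N^{-|\pi|}\pi,\tag{9}$$

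$$\sum_{\alpha\ {\rm of\ pattern}\ m}Z_\alpha(B)\,d_\alpha\bar\chi_\alpha(\partial B)=\frac1{|S_m|}\sum_\pi z_\pi(B)\prod_cN^2\tau\big(U_{h(c)}^{-|c|}\big).\tag{10}$$

Each trace in (10) comes with exactly the factor $N^2$ that it would have in the action. This is why we allowed general loops in the Lemma.

### 3.3 The weight of a wall

The *holes* $B_i$ of $\Gamma$ are the components of its complement that are contained in $D$. Put $\bar\Gamma=\Gamma\cup\bigcup_iB_i$. A wall is *outermost* if it lies in no hole of another wall.

Sum over everything in a hole $B$ and integrate the links over it. The result is a class function of the holonomies $U_h$. By (6) and character orthogonality, it is $\beta^{k|B|}$ times (10), summed over patterns. Do this for all holes of the outermost walls. Every remaining square of $D$ is then connected to $\partial D$, so it has label $R$. After extracting $\beta^ku_R$, we call its weight $d_R\bar\chi_R$ *flat*.

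The remaining integral factorizes over walls. To see this, choose a wall that surrounds no other remaining wall, and cut along a closed curve just outside it. Flat squares may be subdivided for this purpose, because $d_R\bar\chi_R$ is idempotent under convolution. The integral over the inside lies in a one-dimensional space:

- If the curve crosses $\partial D$, Schur's lemma makes it a multiple of the product of the $R$-transporters along the arcs of the curve in $D$.
- If the curve lies in $D$, it is a multiple of $\bar\chi_R$.
- If the curve misses $D$, it is a number.

The same holds for a flat inside, whose integral is nonzero. Replacing the wall by flat squares thus extracts a factor independent of the outside. Repeating this, we get

$$\beta^{-k|D|}\langle O\rangle=\sum_{\rm outermost\ families}u_R^{|D\setminus\bigcup\bar\Gamma|}\prod_\Gamma\hat w_R(\Gamma).\tag{11}$$

To find $\hat w_R(\Gamma)$, take all squares of $D\setminus\bar\Gamma$ flat and integrate them against $O$. This leaves a function $F_\Gamma$ of the links over $\Gamma$. For a wall in the interior of $D$, it is $\chi_R(\partial\bar\Gamma)/d_R$. A wall disjoint from $D$ has weight zero, since $\int\rho_\Gamma=0$.

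For a wall meeting $\partial D$, remove the flat squares one at a time, along a dual spanning forest rooted at edges of $\partial D$ outside $\Gamma$. Each step moves the Wilson line across one square. The final line uses each link at most twice. Hence in all cases $F_\Gamma$ depends on at most $C|\Gamma|$ links, and $\|F_\Gamma\|\le C^{|\Gamma|}$.

Let $J$ be the multiset of loops that (10) assigns to the holes, and $J!$ the product of the factorials of its multiplicities. These loops cannot occur in $1/\int e^S$, because any nonempty set of them has flux between $1$ and $k$ through some hole. Therefore

$$\hat w_R(\Gamma)=\sum_{K_\Gamma}\beta^{{\rm ex}(K_\Gamma)}\sum_{(m_i,\pi_i)}\frac{J!}{\prod_i|S_{m_i}|}\;c_{K_\Gamma+J}(F_\Gamma)\prod_iz_{\pi_i}(B_i).\tag{12}$$

We have $\sum_i|\partial B_i|\le4|\Gamma|$, so $\|K_\Gamma+J\|\le4\,{\rm ex}+8k|\Gamma|$. The Lemma, the count of attached multisets and (5) now give

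$$|\hat w_R(\Gamma)|\le(C|\beta|^{1/9})^{|\Gamma|}\prod_i\sup_{m,\pi}|z_\pi(B_i)|.\tag{13}$$

No power of $N$ appears.

When the denominators are nonzero, put

$$w_R(\Gamma)=u_R^{-|\Gamma\cap D|}\,\hat w_R(\Gamma)\Big/\prod_iZ_R(B_i).$$

Iterating (11) inside the holes yields a gas with only a hard-core interaction:

$$\langle O\rangle=(\beta^ku_R)^{|D|}\sum_{\rm disjoint\ families}\prod_\Gamma w_R(\Gamma).\tag{14}$$

Equations (11)–(14) hold in the same way for $\beta^{k|B|}Z_\alpha(B)$, with any label $\alpha$ and with walls contained in $B$.

We also need *decorated* loops. In these, the transporters along a few arcs of $\partial D$ are replaced by matrix polynomials with the same gauge transformation law. Enclose their projections in the interiors of disjoint rectangles, with union $X_0$, and add $X_0$ to $X(K)$. The derivation is unchanged, except that walls covering $X_0$ must be present and (5) loses $C|X_0|$. The bound (13) for those walls acquires a factor

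$$C_O\,|\beta|^{-C|X_0|}.\tag{15}$$

Here $C_O$ is controlled by the number of links and the supremum operator norms of the insertions.

## 4 Quasi-stable strings

### 4.1 Keeping track of $1/N$

Recovering $z_\pi$ from the numbers $Z_\alpha$ costs a factor $N^{|\pi|}$, which a small wall cannot absorb. We therefore expand the algebra element $Z_m$ itself.

Regard each coefficient as a pair $z=(z^N,z^\infty)$, consisting of its value and its planar limit. Use the submultiplicative norm

$$\|z\|=|z^\infty|+N^2|z^N-z^\infty|.$$

Put $\eta^2=(N^{-2},0)$ and write $[\pi]$ for $N^{-|\pi|}\pi$, so that

$$[\pi][\pi']=\eta^{|\pi|+|\pi'|-|\pi\pi'|}\,[\pi\pi'].$$

The exponent is even and nonnegative. The central elements $x=\sum z_\pi[\pi]$ thus form a commutative Banach algebra $\mathcal A_m$, with $\|x\|=\sum\|z_\pi\|$. The *scalar part* $x_0=z_{\rm id}^\infty$ is multiplicative.

The sum of the transpositions acts in $\lambda$ as $c_\lambda$. If $b_h$ is the planar coefficient in $x$ of a transposition at height $h$, it follows that

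$$|x(\alpha)|\le\|x\|,\qquad x(\alpha)=x_0+\frac1N\sum_hb_hc_{\lambda_h}+O(\|x\|/N^2).\tag{16}$$

The element $y=x-x_0$ is almost nilpotent. It is a combination of the $[\pi]$ with $\pi\ne{\rm id}$ and of all the $\eta^2[\pi]$, with coefficients of total modulus $\|y\|$. A product of $n$ of these equals some $\eta^j[\pi]$ with $j+|\pi|\ge n$. Since $|\pi|\le k-1$, we get

$$\|y^n\|\le\|y\|^nN^{-\max(n-k-1,\,0)}.$$

Summing the series for the logarithm and the exponential gives $\|\ln\Omega\|\le C$ and

$$\|e^x\|\le|e^{x_0}|\,(1+\|x\|)^{k+1}e^{\|x\|/N}.\tag{17}$$

The $1/N$ in this exponent produces the length scale $\ell$.

### 4.2 Thin walls

Call a region *thin* if it fits in a horizontal or vertical strip of width $\ell$. Then $|B|\le\ell|\partial B|$. Call a wall thin if all its holes are thin, and *thick* otherwise. A thick wall has $|\Gamma|>N$. All walls in a thin region are thin.

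For an interior wall, define $\hat w_m(\Gamma)\in\mathcal A_m$ by (12), with

$$F_\Gamma=\Omega^{-1}\sum_\pi\tau_\pi(\partial\bar\Gamma)[\pi].$$

Equation (11) for $Z_m(B)$ then holds in $\mathcal A_m$, with $\Omega^{-1}$ in place of $u_R$. Indeed, it holds at finite $N$ for every eigenvalue, and the planar component follows by letting $N\to\infty$. By part 2 of the Lemma, (13) holds in the norm of $\mathcal A_m$.

We claim that every thin wall satisfies

$$\|w_m(\Gamma)\|\le\delta^{|\Gamma|}\quad\text{for all }m.\tag{18}$$

Use induction on $|\bar\Gamma|$, and let $B$ be a hole of $\Gamma$. The cluster expansion in $B$ gives $Z_m(B)=e^x$ with $\|x\|\le C|B|$.

The scalar part of $Z_m(B)$ does not depend on $m$. To see this, apply part 3 of the Lemma to $z_{\rm id}^\infty$. It splits $K$ as $K_1+\dots+K_k$, one term for each trace. Each $K_j$ has at least one plaquette over every square of $B$. A cell is therefore bad for $K$ exactly when it is bad for some $K_j$. By translation invariance in height,

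$$e^{x_0}=z_1(B)^k.$$

Here $z_j(B)$ denotes the planar sum (8) for a single loop wound $j$ times, with $k$ replaced by $j$.

The scalar parts thus cancel when we apply (17) to $Z_{m'}$ and $Z_m^{-1}$. Using $|B|\le|\partial B|^2$ and thinness, we find

$$\|Z_{m'}(B)\|\,\|Z_m(B)^{-1}\|\le(1+C|B|)^{2k+2}e^{2C|B|/N}\le\big(C|\beta|^{-C\kappa}\big)^{|\partial B|}.\tag{19}$$

Also $\|z_\pi(B)\|\le k!\,\|Z_{m'}(B)\|$ for $\pi\in S_{m'}$. Hence (13) gives

$$\|w_m(\Gamma)\|\le(C|\beta|^{1/9-C\kappa})^{|\Gamma|},$$

with constants that do not change during the induction. Choosing first $\kappa$ and then $\beta_0$ small proves (18). The same estimate gives $|w_R(\Gamma)|\le\delta^{|\Gamma|}$ for thin walls meeting $\partial D$.

### 4.3 Tensions

Let $p_m\in\mathcal A_m$ be the sum per unit area of the clusters of thin interior walls. Define

$$\sigma_\alpha=-k\ln\beta+(\ln\Omega-p_m)(\alpha).$$

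If $\min(L,T)\le\ell$, every wall in (14) is thin, so the cluster expansion converges. A cluster of size less than $\min(L,T)$ cannot reach two opposite sides of $D$. It has the weight it would have in a plane, a half-plane or a quadrant. Summing over positions gives the area, perimeter and corner terms in (1). Larger clusters contribute $O(LTe^{-10\min(L,T)})$. This proves (1), with real constants for real $\beta$.

Next, $\langle f|\mathbb T^T|f\rangle$ is a loop decorated at its two ends. Let $L\le\ell$. Removing the clusters that touch a wall $\Gamma$ changes the partition function by at most a factor $e^{|\Gamma|}$. Hence (15) gives $\langle f|\mathbb T^T|f\rangle\le C_{f,\beta}W_R(L,T)$ for all large $T$. The Wilson loop therefore determines the bottom of the spectrum, which proves the formula for $V_R$ in (a).

The planar components of the weights do not depend on $N$, and every fixed wall is thin for large $N$. They therefore obey (18) for all walls. Restoring the thick walls changes the planar part of $p_m$ by $O(e^{-N})$. The planar part of $\ln\Omega-p_m$ then becomes the limit of $-\ln Z_m(B)/|B|$ over large squares.

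By (9) and the factorization used above, $\ln Z_m(B)$ has scalar part $k\ln z_1(B)$. Its planar coefficient at any transposition is $z_2(B)/z_1(B)^2-1$. Thus the limits

$$\sigma_\infty=-\ln\beta-\lim_B\frac{\ln z_1(B)}{|B|},\qquad a(\beta)=-\lim_B\frac{z_2(B)}{|B|\,z_1(B)^2}$$

exist, and they depend on neither $k$ nor $m$. Equation (16) gives

$$\sigma_\alpha=k\sigma_\infty+a(\beta)\,c_\alpha/N+O(N^{-2}).\tag{20}$$

The term $\ln\Omega$ contributes $1$ to $a$. The planar cluster sum is bounded and analytic in $\beta$, and it vanishes at $\beta=0$. So $a=1+O(\beta)$ and $\sigma_\infty=-\ln\beta+O(\beta)$. Comparing (20) with the case $k=1$ proves (b).

### 4.4 Lifetime

Let $L\ge\ell$. We may assume $Le^{-\ell}\le1$, since otherwise (3) is trivial. Put $n=\lfloor\ell/2\rfloor-1$, apply $\mathbb T^n$ to the straight Wilson line, and let $\psi$ be the normalized result. For $j=1,2$, Eq. (1) gives

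$$\langle\psi|e^{-j(H-E)}|\psi\rangle=e^{jE}\,\frac{W_R(L,2n+j)}{W_R(L,2n)}=1+O(Le^{-\ell}).$$

Hence $\|(e^{-(H-E)}-1)\psi\|^2\le CLe^{-\ell}$. For all real $x$,

$$|e^{-itx}-1|^2\le\min(4,t^2x^2)\le C(1+t^2)(e^{-x}-1)^2 .$$

The spectral theorem now proves (c).

## 5 The stable string

Among all labels, $c_\alpha$ is smallest exactly for $A$ and its translates in height. For every other label, (20) gives

$${\rm Re}\,(\sigma_\alpha-\sigma_A)\ge\frac1{2N}.\tag{21}$$

We use this to include the thick walls, following the method of [16]. We prove by induction on $|B|$ that

$$Z_A(B)\ne0,\qquad|Z_\alpha(B)|\le e^{|\partial B|}|Z_A(B)|\quad\text{for all }\alpha.\tag{22}$$

Consider a wall in $B$. Its thin holes are controlled by (19). For a hole $B_i$ that is not thin, we have $|\partial B_i|>N$. Inverting (9) and using the induction hypothesis gives

$$|z_\pi(B_i)|\le CN^{k-1}\sup_\alpha|Z_\alpha(B_i)|\le C^{|\partial B_i|}|Z_A(B_i)|.$$

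For small $\beta_0$, every wall in $B$ thus satisfies

$$|\hat w_\alpha(\Gamma)|\le\delta^{|\Gamma|}\prod_i|Z_A(B_i)|,\qquad|w_A(\Gamma)|\le\delta^{|\Gamma|}.\tag{23}$$

In particular $Z_A(B)\ne0$. The thick walls that fit in $B$ change the free energy per square by at most $e^{-N}$.

Translates of $A$ satisfy (22) trivially. For any other label, fix the outermost thick walls and put $Y=B\setminus\bigcup\bar\Gamma$. Only thin walls occur in $Y$. Apply the cluster expansion to these, and also to $Z_A(B)$ and the $Z_A(B_i)$. With (21) and (23) this gives

$$\Big|\frac{Z_\alpha(B)}{Z_A(B)}\Big|\le e^{|\partial B|/2}\sum_{\rm outermost\ thick}e^{-|Y|/4N}\prod_\Gamma(C\delta)^{|\Gamma|}.\tag{24}$$

To bound the sum, let $\Xi(B)$ be the partition function of disjoint thick walls with positive weights $(eC\delta)^{|\Gamma|}$. Then $\ln\Xi(B)=p|B|+O(\delta|\partial B|)$, with $0\le p\le e^{-N}\le1/4N$. Consequently

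$$e^{-|Y|/4N}\le e^{-p|Y|}\le e^{-p|B|}\prod_\Gamma\Big(e^{|\Gamma|}\prod_i\Xi(B_i)\Big).$$

The sum in (24) is therefore at most $e^{-p|B|}\Xi(B)\le e^{|\partial B|/2}$. This proves (22).

The bound on $w_A$ now holds for all walls, including those meeting $\partial D$. Hence (1) holds for $A$ and all $L,T$. The constants change by $O(e^{-10\ell})$, which affects none of the earlier estimates. This completes (a).

We record one further consequence, for real $\beta$. Let $D$ be any simple lattice polygon, and let $X_0$ be a connected union of squares containing a neighborhood of $\partial D$. Let $O$ be a gauge-invariant polynomial in $n$ links over the interior of $X_0$, with center charge $n_q$ at every square outside $X_0$. Then

$$|\langle O\rangle|\le C^n\|O\|\,\beta^{-C|X_0|}e^{-\sigma_A|D|}.\tag{25}$$

Indeed, (11) now has a single wall $\Gamma\supset X_0$, no flat squares, and $F_\Gamma=O$. Apply (23) with the factor (15), and use $\beta^{k|D|}\prod_i|Z_A(B_i)|\le e^{-\sigma_A|D|+C|\Gamma|}$. The sum over $\Gamma$ converges.

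Applied to $\langle f|\mathbb T^T|f\rangle$ as $T\to\infty$, Eq. (25) gives $V_R(L)\ge\sigma_AL-C\ln(1/\beta)$. Applied to a square, it gives $W_R(L,L)\le\beta^{-CL}e^{-\sigma_AL^2}$. This is half of (d).

## 6 Conversion of the excited string

It remains to prove the opposite bounds. By (a), we may assume that $R\ne A$ and that $L$ exceeds a constant.

### 6.1 Screening of the sources

In the $(x_1,x_2)$ plane there are exactly $k$ monotone paths $\gamma_j$ from $(1-k,1)$ to $(0,0)$. Each has length $k$. On $(\mathbb C^N)^{\otimes k}$ define

$$G=P_R\,(U_{\gamma_1}\otimes\dots\otimes U_{\gamma_k})\,P_A,\qquad P_R=\frac{\zeta_R(1)}{k!}\sum_\pi\zeta_R(\pi)\pi,$$

where $\zeta_R$ is the character of $S_k$. The operator $G$ joins a source in $R$ to a line in $A$.

Take the $A$-line that runs from $x_1=0$ up to time $T$, across to $x_1=L$, and back to time zero. Attach $G$ at its left end and the mirror image of $G$ at its right end. The resulting state $f$ lies in a sum of copies of the $R,\bar R$ sector, with separation $L+2k-2$.

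The norm $\langle f|f\rangle$ is an $A$-loop with two bounded decorations. By (15),

$$\langle f|f\rangle\le\beta^{-C}W_A(L,2T).\tag{26}$$

Similarly, $\langle f|\mathbb T|f\rangle$ is an $A$-loop in which the middle time link of each side is replaced by an insertion of the form $G^\dagger U^{\otimes k}G$. Let $r(\beta)W_A(L,2T+1)$ be the expectation with only the left insertion. Reflection positivity in the plane $x_1=L/2$ gives

$$\langle f|\mathbb T|f\rangle\ge|r(\beta)|^2\,W_A(L,2T+1).\tag{27}$$

We need a lower bound on $r$ that is independent of $N$. The flux argument in the $(x_0,x_1)$ plane requires $k(k-1)$ plaquettes beyond those of the plain loop. In the $(x_0,x_2)$ plane it requires $k$ more. Thus $r$ starts at order $\beta^{k^2}$, and only timelike plaquettes contribute at that order.

With only timelike plaquettes, the spatial links evolve independently in temporal gauge. By (7), one time step multiplies a representation $\lambda$ on a link by $\beta^{|\lambda|}u_\lambda$, to leading order. Since $G$ has total degree $k^2$, the leading coefficient of $r$ is

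$$\big(1+O(1/N)\big)\,\frac1{d_A}\int{\rm tr}\,G^\dagger G=\frac{\zeta_R(1)^2}{k!}+O(1/N).$$

Here the main term comes from $\pi={\rm id}$ in $P_R$. Up to $O(1/N)$, any other $\pi$ gives a multiple of $\int\prod_j\tau(U_{\gamma_{\pi(j)}}^{-1}U_{\gamma_j})$. At least one factor is the normalized trace of a Haar matrix, so this integral is $O(1/N)$.

The function $r/\beta^{k^2}$ is analytic for $|\beta|<\beta_0$. By (15), it is bounded on $|\beta|=\beta_0/2$ uniformly in $N,L,T$. Cauchy's estimate gives

$$r=\beta^{k^2}\Big(\frac{\zeta_R(1)^2}{k!}+O(\beta+1/N)\Big).$$

After decreasing $\beta_0$ and increasing $N_0$, we have $|r|\ge\beta^C$. Take $T=L$. The variational principle, with (26), (27) and (1), gives

$$V_R(L+2k-2)\le-\ln\frac{\langle f|\mathbb T|f\rangle}{\langle f|f\rangle}\le\sigma_AL+C\ln\frac1\beta .$$

This proves the first bound in (4).

### 6.2 The critical area

A bare Wilson loop might have very little overlap with the screened state. We exclude this by two diagonal reflections, a device known from spin systems [20].

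The Wilson measure is reflection positive in the diagonal planes $x_0\pm x_1={\rm const}$ that pass through sites. No link crosses such a plane. A plaquette cut by it has weight $\exp(2N\beta\,{\rm Re\,tr}\,UU'^\dagger)$, where $U$ and $U'$ are mirror images of each other. This is a positive definite kernel.

Consider a line around a simple polygon, made of $R$- and $A$-segments joined by $G$'s. Let $Q$ be the modulus of the expectation of $N^{-k}$ times its trace, multiplied by $e^{\sigma_A\times{\rm area}}$. Suppose a diagonal plane cuts the line at exactly two sites. Doubling either part by reflection gives two new polygons, whose mean area is the original one. The Schwarz inequality gives

$$Q^2\le Q_+Q_-.\tag{28}$$

If the perimeter is $O(L)$, then $Q_\pm\le\beta^{-CL}$ by (25). A lower bound $Q\ge\beta^{CL}$ therefore passes to each doubled line, with a larger $C$.

Take the state $f$ of Sect. 6.1 with length $3L$ and time extent $L$. By Jensen's inequality,

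$$\langle f|\mathbb T^{L+2}|f\rangle\ge\frac{\langle f|\mathbb T|f\rangle^{L+2}}{\langle f|f\rangle^{L+1}}.$$

With (26), (27) and (1), this shows that the line on the left side has $Q\ge\beta^{CL}$.

Choose coordinates in which its left $R$-segment is $x_1=0$, $-1\le x_0\le L+1$. The plane $x_0=x_1$ cuts the line at the origin and on the top side. Double the part with $x_0>x_1$. The new line contains two perpendicular $R$-segments of length $L+1$ that meet at the origin.

The plane $x_0+x_1=L$ cuts this new line only on those two segments. Double the part containing the origin. The result is an $L\times L$ square lying entirely in $R$, with no insertions. Applying (28) twice gives

$$W_R(L,L)\ge\beta^{CL}e^{-\sigma_AL^2}.$$

This completes the proof of the Theorem.

## 7 Discussion and conclusions

The table compares our results, at fixed $\beta$ and $k$, with the estimates of [1].

| Quantity | Estimate in [1] | Proved here |
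|---|---|---|
| Binding $k\sigma_{\rm f}-\sigma_A$ | $\sim N^{-2}$ | $a\,k(k-1)/2N+O(N^{-2})$ |
| Splitting $\sigma_R-\sigma_A$ | $\sim N^{-2}$ | $a\,(c_R-c_A)/N+O(N^{-2})$ |
| Conversion length | $\sim N^2$ | of order $N$ |
| Critical area | $\gtrsim N^4$ | of order $N^2$ |
| Longevity | rate $\sim e^{-\gamma N^2}$ | survival for $t\ll\beta^{-\kappa N/2}L^{-1/2}$ |

The $1/N$ term belongs to the true asymptotic tension, so it is not an effect of intermediate distances. The sine formula would require $a=0$. Casimir scaling gives $\sigma_R/\sigma_{\rm f}=k+2c_R/N+O(N^{-2})$ and would require $a=2\sigma_{\rm f}\approx2\ln(1/\beta)$. Both fail, although the dependence on $R$ at order $1/N$ has exactly the Casimir form.

In [1], the stable-string term of the Wilson loop carries a factor $e^{-\gamma N^2}$. When $L$ is a large multiple of $\ell$, the lower bound of Sect. 6.2 exceeds both $e^{-\gamma N^2-\sigma_AL^2}$ and $e^{-\sigma_RL^2}$ by a factor exponential in $N$. That two-term formula therefore does not hold in this theory.

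On the other hand, for $L\gg\ell$ the state in (3) lies above the ground state by an energy of order $L/N$. If $L$ is polynomial in $N$, it is nevertheless stationary to all orders in $1/N$. This establishes the central qualitative claim of [1] in the present setting.

Our results have three limitations. First, (3) bounds the lifetime from below only. The thin-wall formula with our splitting suggests a rate $e^{-{\rm const}\cdot N}$, but we have not proved a lower bound on the real-time rate. Second, $k$ is fixed, so the saturation limit $k\sim N$ is not covered. Third, the expansion describes a smooth world sheet at strong coupling. It shows that large-$N$ counting alone cannot imply the powers in the middle column, but it does not determine them in the continuum.

## Appendix

We prove the Lemma. The idea is to follow Lüscher's flow [18] only up to order $n_0=\lceil2\ln N\rceil$. The factor $N^2$ in the remainder can then be absorbed into a constant per unit length. Weighted norms like the one below are used for loop equations in [12,13].

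**The Laplacian.** Choose a basis $X_a$ of $su(N)$ normalized so that, for any matrices $M,M'$,

$$\sum_a\tau(X_aMX_aM')=-\tau(M)\tau(M')+N^{-2}\tau(MM'),$$

$$N^2\sum_a\tau(X_aM)X_a=\tau(M)-M.\tag{A.1}$$

Let $\partial_{e,a}$ generate $U_e\mapsto e^{sX_a}U_e$, and put $\Delta=\sum\partial_{e,a}^2$.

Treat products of normalized traces of loops as formal monomials. Give a monomial the weight $\prod\omega(|\gamma|)$, where $\omega(n)=200^n/(28n^2)$. Let $|g|$ be the corresponding weighted $\ell^1$ norm. The function $\omega$ is increasing and satisfies

$$\omega(n)\ge2^n,\qquad\sum_{j=1}^{n-1}\omega(j)\omega(n-j)\le\tfrac14\,\omega(n).$$

Let $\mathsf D$ multiply a monomial by its total length. The identities above give

$$\Delta=-\mathsf D+\mathsf B_0+N^{-2}\mathsf B_1 .$$

The operator $\mathsf B_0$ splits one loop at an ordered pair of traversals of the same link, with coefficient $\pm1$. Both pieces are nontrivial, because the loop does not backtrack. If the loop has length $n$ and the traversals are $j$ steps apart, the pieces have lengths at most $j$ and $n-j$. Hence $|\mathsf B_0g|\le\frac14|\mathsf Dg|$.

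On a monomial of length $n$, the operator $\mathsf B_1$ has $O(n^2)$ terms. Each either reproduces the monomial or merges two of its loops, which multiplies the weight by $O(n^2)$. Thus $|\mathsf B_1g|\le Cn^3|\mathsf Dg|$. Neither operator increases the length or introduces new links.

For large $N$ and lengths up to $n_0$, a Neumann series now defines $\mathsf G=(-\Delta)^{-1}$ modulo constants. It satisfies

$$-\Delta\mathsf Gg=g-\Pi g,\qquad|\mathsf D\mathsf Gg|\le2|g|,\qquad|\Pi g|\le2|g|,$$

where $\Pi g$ is a constant.

Put $\mathsf Q_\gamma g=N^2\sum\partial_{e,a}\tau(U_\gamma)\,\partial_{e,a}g$ and $\mathsf Q=\sum t_\gamma\mathsf Q_\gamma$. By (A.1), each pair of traversals of a common link either merges $\gamma$ into the monomial or multiplies the monomial by $\tau(U_\gamma)$. The weight grows by a factor of at most $200^{|\gamma|}$. So for some $\epsilon=\epsilon(d)>0$,

$$\sum_\gamma\epsilon^{|\gamma|}\,|\mathsf Q_\gamma\mathsf Gg|\le\tfrac12|g|.\tag{A.2}$$

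**Part 1.** We may take the finite set of loops in $S$ to be closed under reversal. For $0\le s\le1$, let $g_s$ be the part of $\sum_{j\ge0}(s\mathsf Q\mathsf G)^jS/N^2$ with $\|K\|\le n_0$, and put $\varphi_s=\mathsf Gg_s$. Then

$$(\Delta+s\mathsf Q)\varphi_s+S/N^2=\Pi g_s+r_s,\tag{A.3}$$

where $r_s$ is the part of $S/N^2+s\mathsf Q\varphi_s$ with $\|K\|>n_0$. By (A.2), the coefficients of $t^K$ in $\mathsf D\varphi_s$ and $r_s$ have norm at most $C^{\|K\|}$. They vanish unless $K$ is connected, and they involve only links of $K$. Since $N^2\le e^{n_0}$, the coefficients of $N^2r_s$ obey a bound of the same form.

Define the flow $\Phi_s$ by

$$\dot U_e=Y_eU_e,\qquad Y_e=N^2\sum_a(\partial_{e,a}\varphi_s)X_a .$$

By (A.1), each traversal of $e$ in a monomial of length $n$ contributes at most $2^{n+1}$ to the operator norm of $Y_e$, on the domain $\|U^{\pm1}\|\le2$. Sum over the connected $K$ containing $e$. This gives $\|Y_e\|\le\frac12$ for $|t_\gamma|\le\epsilon_1^{|\gamma|}$, with $\epsilon_1=\epsilon_1(d)$ small. A trajectory that starts in SU($N$) therefore stays in that domain up to $s=1$, and it is holomorphic in $t$.

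When $S$ is real, $\Phi_s$ is a diffeomorphism of the product of the groups SU($N$). The $s$-derivative of $sS\circ\Phi_s+\ln{\rm Jac}\,\Phi_s$ is $N^2$ times the left side of (A.3), evaluated at $\Phi_s$. Hence

$$\int Fe^S=e^{N^2\int_0^1\Pi g_s\,ds}\int(F\circ\Phi_1)\,e^{\mathcal R},\qquad\mathcal R=\int_0^1N^2r_s\circ\Phi_s\,ds .$$

Both sides are holomorphic in $t$, so the identity holds throughout the polydisc.

Expand $\mathcal R=\sum t^K\mathcal R_K$ and $F\circ\Phi_1=\sum t^KF_K$. If only the couplings occurring in $K$ are nonzero, the flow acts separately on each component of $K$ and fixes all other links. So $\mathcal R_K$ vanishes unless $K$ is connected, and $F_K$ vanishes unless $K$ is attached to $F$. They depend only on the links of $K$ and, in the second case, of $F$. Cauchy's estimate gives

$$\sup|\mathcal R_K|\le C^{\|K\|},\qquad\sup|F_K|\le C^{\|K\|}\|F\|.$$

On a smaller polydisc $|t_\gamma|\le\epsilon_2^{|\gamma|}$, the interaction $\mathcal R$ is thus small and decays exponentially in the size of its support, uniformly in $N$. For such a complex perturbation of a product measure, the high-temperature expansion [10,19] gives $\int e^{\mathcal R}\ne0$. It also bounds the expectation of a function of $j$ links by $C^j$ times its supremum. Summing over $K$ gives $|\langle F\rangle|\le C^n\|F\|$. One more Cauchy estimate proves part 1.

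**Part 2.** Integration by parts gives $\langle(\Delta+\mathsf Q)\mathsf Gg\rangle=0$, that is,

$$\langle g\rangle=\Pi g+\langle\mathsf Q\mathsf Gg\rangle .$$

Put $n'=n+\|K\|$. For $n'\le n_0$, it follows that $c_K(F)$ is the coefficient of $t^K$ in $\sum_j\Pi(\mathsf Q\mathsf G)^jF$.

Omit $\mathsf B_1$ from this expression. The resulting operators do not depend on $N$, and they satisfy (A.2) at all lengths. They define $c_K^\infty$ for every $K$, with $|c_K^\infty|\le C^{n'}$.

For $n'\le n_0$, restoring $\mathsf B_1$ changes $\mathsf D\mathsf G$ and $\Pi$ by $O(n'^3/N^2)$ in norm. A telescoping sum then gives the bound in part 2. For $n'>n_0$, the bound follows from part 1, because $N^2\le e^{n'}$.

**Part 3.** We have

$$\langle F\tau(U_\gamma)\rangle-\langle F\rangle\langle\tau(U_\gamma)\rangle=N^{-2}\,\frac{\partial\langle F\rangle}{\partial t_\gamma}.$$

By part 1, every Taylor coefficient of the right side tends to zero as $N\to\infty$. This proves the Lemma.
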